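\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\Ccal{\mathcal C}\def\Ecal{\mathcal E}\def\Hcal{\mathcal H}
\def\Pcal{\mathcal P}\def\Ucal{\mathcal U}
\def\af{\mathfrak a}\def\kf{\mathfrak k}\def\spf{\mathfrak{sp}}
\def\ssm{\smallsetminus}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Orth}{O}

\begin{document}
\title{The structure group of the universal family of Einstein metrics on a hyperk\"ahler manifold}
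\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of twistor rotations and changes of K\"ahler class which closes up in Teichm\"uller space produces a diffeomorphism. Looijenga asked which diffeomorphisms arise. We prove that for a $K3$ surface they are $C^\infty$-dense in the identity component of the group of volume preserving diffeomorphisms. The same holds for every compact irreducible hyperk\"ahler manifold with $b_2\ge 5$, equivariantly for a finite group and away from an analytic set of codimension at least two. We also treat the companion question for Riemann surfaces.
\end{abstract}
\maketitle

\section*{Introduction}
The twistor proof of the Torelli theorem rests on two ways of moving a Ricci-flat K\"ahler structure. One may keep the metric and rotate the complex structure, or keep the complex structure and use Yau's theorem to change the K\"ahler class. Both moves are defined on the underlying manifold $M$, before one divides out by isotopies. So a chain of moves which closes up in Teichm\"uller space yields a diffeomorphism of $M$. These diffeomorphisms make up a group $\Hcal$, the structure group of the universal family of Einstein metrics. Looijenga \cite[Question 4.9]{L} asked what this group is. He noted that for a $K3$ surface it is infinite, by a theorem of Giansiracusa-Kupers-Tshishiku \cite{GKT}. We know of no later result on it.

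Both moves preserve the volume form, and both respect the finite group $G$ of automorphisms that act trivially on $H^2(M)$. We show that in the limit these are the only constraints. For a $K3$ surface, $\Hcal$ is $C^\infty$-dense in the group of all volume preserving diffeomorphisms isotopic to the identity (Theorem \ref{thm:k3}). Thus twistor chains connect the Einstein metrics themselves, and not only their isotopy classes, to any desired precision. In any dimension, provided $b_2(M)\ge5$, the end point of a volume preserving $G$-equivariant isotopy is a limit of elements of $\Hcal$, with all derivatives, on the set of points whose trajectory avoids a fixed analytic set $S$ of codimension at least two (Theorem \ref{thm:main}). We do not identify $S$ in higher dimension. In a footnote, Looijenga asked the same question for compositions of Teichm\"uller maps between Riemann surfaces. In genus at least three that group turns out to be dense in the identity component of the homeomorphism group (Theorem \ref{thm:curves}).

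The proof starts from the fact that the Ricci-flat form is not a linear function of its K\"ahler class. The failure of linearity is measured by potentials, whose Hamiltonian vector fields are tangent to $\Hcal$ (Section 1). These potentials are not explicit. But we can pass to a complex structure with two Lagrangian fibrations, each with a parabolic automorphism, and expand them in Fourier series along the fibers. This shows that they generate all jets of functions at almost every point (Section 2). To get from jets to density we use that Hamiltonian flows act unitarily on functions (Section 3).

Several ingredients have a history. The transport along a chain is that of the natural connection on the universal family, which for $K3$ surfaces appears in Gukov-Yau-Zaslow \cite{GYZ}. Playing two parabolic automorphisms against each other is an idea of Cantat \cite{C}, developed by Cantat-Dujardin \cite{CD} and carried over to higher dimension by Amerik-Verbitsky \cite{AV4} and Amerik-Cantat \cite{AC}. Our choice of complex structure follows the lattice method of Amerik-Verbitsky \cite{AV2} and Kamenova-Verbitsky \cite{KV}. It needs the SYZ theorem, which is classical for $K3$ surfaces and was recently obtained in general by OpenAI \cite{OAI} and Engel-Mauri \cite{EM}.

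\section{Twistor chains and their structure group}

\subsection*{The structure group}
Throughout, $M$ is a compact simply connected manifold of dimension $4m$ which admits an irreducible hyperk\"ahler structure, and $b_2(M)\ge 5$. We put $\Lambda=H^2(M;\ZZ)$ and scale the Beauville-Bogomolov-Fujiki form $q(x)=x\cdot x$ so that the bilinear form is integral. By a \emph{metric} we mean one of unit volume with holonomy $\mathrm{Sp}(m)$. The parallel $2$-forms of a metric $g$ make up a positive $3$-plane $P_g\subset\Lambda_\RR$. The isotropic lines in $P_g\otimes\CC$ are spanned by the holomorphic symplectic forms of the members of the twistor family of $g$.

Fix a metric $g_0$ and let $\Ccal$ be its component in the Teichm\"uller space of metrics. We use the following facts, see \cite{L}. The map $g\mapsto P_g$ is a local diffeomorphism from $\Ccal$ to the Grassmannian of positive $3$-planes. Every period occurs in a twistor family coming from $\Ccal$. The \emph{monodromy group}, that is, the image in $\Orth(q)$ of the stabilizer of $\Ccal$ in the mapping class group, has finite index.

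Call two metrics \emph{adjacent} if they are K\"ahler for a common complex structure. Let $\Ecal$ be the set of metrics that can be reached from $g_0$ by a finite chain of adjacent ones. We also say that the members of their twistor families belong to $\Ecal$. Let $\widehat\Hcal$ be the group of diffeomorphisms $\varphi$ with $\varphi^*g_0\in\Ecal$, or equivalently, with $\varphi^*\Ecal=\Ecal$. It contains the automorphism group of every complex structure in $\Ecal$. The \emph{structure group} $\Hcal$ is the normal subgroup of elements of $\widehat\Hcal$ that are isotopic to the identity.

Adjacent metrics have the same volume form, namely a multiple of $(\sigma\wedge\bar\sigma)^m$, where $\sigma$ is the common holomorphic symplectic form. Both are real-analytic in the common holomorphic coordinates. So $\Ecal$ determines a volume form $\mu$ and a real-analytic structure on $M$, and $\widehat\Hcal$ preserves these. Below, `analytic' means real-analytic. Let $G$ be the finite group of isometries of $g_0$ that act trivially on $\Lambda$. By the uniqueness in Yau's theorem, we get the same group from every $g\in\Ecal$. In particular, $\widehat\Hcal$ normalizes $G$.

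\begin{lemma}\label{lemma:reach}
Every point of $\Ccal$ is represented in $\Ecal$. Hence every period occurs in $\Ecal$, and $\widehat\Hcal$ maps onto the monodromy group.
\end{lemma}
\begin{proof}
We can pass from $P_g$ to a nearby $3$-plane in three steps, each of which slightly moves one vector of a basis. Such a step keeps a $2$-plane fixed and is realized by a small change of K\"ahler class. So the equivalence relation which chains define on the connected space $\Ccal$ has open classes.
\end{proof}

Let $\overline\Hcal$ be the $C^\infty$-closure of $\Hcal$. If a smooth path $\varphi_s$ in $\overline\Hcal$ leaves the identity with velocity $v$, then $(\varphi_{t/k})^k$ converges to the time $t$ flow of $v$. It follows that the vector fields whose flow lies in $\overline\Hcal$ form a closed linear space. This space is invariant under those flows and is therefore a Lie algebra. We denote by $\af$ the subalgebra of its analytic elements. It is invariant under $\widehat\Hcal$ and under its own flows. Its elements are divergence free and $G$-invariant. We put
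\[
S=\{x\in M\mid \af\to T_xM\text{ is not onto}\},\qquad M^\circ=M\ssm S.
\]
Then $S$ is a closed analytic set, invariant under $\widehat\Hcal$, and $G$ acts freely on $M^\circ$.

\subsection*{Ricci-flat potentials}
Let $X$ be a complex structure in $\Ecal$ and $\sigma$ a holomorphic symplectic form on it.

\begin{lemma}\label{lemma:family}
Let $\omega_1,\dots,\omega_r$ be Ricci-flat K\"ahler forms on $X$, of any volume, whose classes span $H^{1,1}(X)$. Then there is a smooth family $X_t$ in $\Ecal$, defined for $t$ near $0\in\CC^r$, with symplectic forms $\sigma_t=\sigma+\sum t_j\omega_j+O(|t|^2)$. Its period map is a submersion at $0$.
\end{lemma}
\begin{proof}
For $(X',\sigma')$ near $(X,\sigma)$, the $(1,1)$-part of $[\omega_j]$ is a K\"ahler class on $X'$. Its Ricci-flat form $\omega'_j$ depends smoothly on $X'$. For $a=q(\omega'_j)/(2\sigma'\cdot\bar\sigma')$, the form $\sigma'+t_j\omega'_j-at_j^2\bar\sigma'$ is isotropic, and so it is the symplectic form of a member of the twistor family of $\omega_j'$. Apply these operations successively for $j=1,\dots,r$.
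\end{proof}

Let $\Ucal=\Ucal(X)$ be the space of real functions $u$ for which $2i\partial\bar\partial u$ is a real linear combination of Ricci-flat K\"ahler forms on $X$. Such functions are analytic. Given a real symplectic form $\omega$ and a function $u$, we define the vector field $v_u$ by $\iota_{v_u}\omega=du$.

\begin{proposition}\label{prop:curvature}
For $u\in\Ucal$ and $\omega=\re\sigma$ we have $v_u\in\af$.
\end{proposition}
\begin{proof}
Write $2i\partial\bar\partial u=\sum c_j\omega_j$, with the $\omega_j$ as in Lemma \ref{lemma:family}. Since $\sum c_j[\omega_j]=0$, the fiber of the period map through $0$ contains a curve with initial velocity $(ic_1,\dots,ic_r)$. After rescaling by a factor $1+O(s^2)$, it gives a family $(X_s,\sigma_s)$ in $\Ecal$ with
\[
[\sigma_s]=[\sigma],\qquad \sigma_s=\sigma+2s\,d\partial u+O(s^2).
\]
By the local Torelli theorem this family is trivial. So there are isomorphisms $\varphi_s:X_s\to X$, smooth in $s$, with $\varphi_0$ the identity. They lie in $\Hcal$ and satisfy $\varphi_s^*\sigma=\sigma_s$. If $v$ is their initial velocity, then $\iota_v\sigma-2\partial u$ is a closed $(1,0)$-form and hence zero. Taking real parts gives $v=v_u$.
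\end{proof}

\section{Parabolic automorphisms and jets}

\subsection*{Doubly fibered complex structures}
We say that $X$ is \emph{doubly fibered} if it is projective and comes with
\begin{enumerate}
\item[(i)] Lagrangian fibrations $\pi:X\to B$ and $\pi':X\to B'$ for which $(\pi,\pi')$ is finite, and hence surjective;
\item[(ii)] symplectic automorphisms $f$ and $f'$ which act as translations on the smooth fibers of $\pi$ and $\pi'$ respectively, and which act on $\Lambda$ with infinite order and with $(f^*-1)^3=(f'^*-1)^3=0$.
\end{enumerate}

\begin{lemma}\label{lemma:dense}
Every pair $(X,\sigma)$ in $\Ecal$ is a $C^\infty$-limit of doubly fibered ones in $\Ecal$.
\end{lemma}
\begin{proof}
By \cite{AV1,AV3} there is a positive integer $c$ such that the K\"ahler cone equals the positive cone whenever the Picard lattice has no vector with $-c\le q<0$. We first show that the periods whose Picard lattice $N$ has this property, has signature $(1,2)$ and contains an isotropic vector, are dense.

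After a small perturbation, a given positive $2$-plane $\Pi$ lies in $\Lambda'_\RR$ for a primitive sublattice $\Lambda'$ of signature $(3,2)$. Its determinant $d$ is positive. Choose a prime $p\equiv-1 \pmod{8\,(cd)!}$. By quadratic reciprocity, $1,\dots,cd$ are nonzero squares modulo $p$ and their negatives are not. By Meyer's theorem $\Lambda'$ is isotropic, so there is a primitive isotropic $\ell\in\Lambda'$ that is almost orthogonal to $\Pi$. Let $L\subset\Lambda'/p\Lambda'$ be a totally isotropic plane containing the image of $\ell$. The values of $q$ on $L^\perp$ are of the form $dx^2$ and hence are squares.

Extend the image of $\ell$ to a basis of $L^\perp$. The two new vectors have lifts to $\Lambda'$ in a dense set of directions. Choose lifts which together with $\ell$ span a subspace close to $\Pi^\perp\cap\Lambda'_\RR$, and let $N$ be the intersection of that subspace with $\Lambda'$. It reduces to $L^\perp$, and so has no vector with $-c\le q<0$. A very general positive $2$-plane in $N^\perp_\RR$ near $\Pi$ is as desired.

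By Lemma \ref{lemma:family} it remains to see that any $X$ with such a period is doubly fibered. Choose independent isotropic $\ell,\ell'\in N$ in the closure of the positive cone. They are nef, and by the SYZ theorem \cite[Thm.\ 1.2]{EM} they define Lagrangian fibrations $\pi,\pi'$. As $\ell+\ell'$ is ample, $(\pi,\pi')$ is finite. For a sufficiently divisible $e\in N\cap\ell^\perp$ with $q(e)<0$, the Eichler transvection
\[
x\mapsto x+(x\cdot\ell)e-(x\cdot e)\ell-\tfrac12q(e)(x\cdot \ell)\ell
\]
lies in the monodromy group. It fixes $[\sigma]$ and preserves the K\"ahler cone, so it is induced by an automorphism \cite[Thm.\ 1.3]{Mar}. A power $f$ of this automorphism acts on the smooth fibers of $\pi$ by translations \cite{AV4,AC}. We get $f'$ in the same way.
\end{proof}

\subsection*{Fourier expansions}
For the rest of this section $X$ is a doubly fibered member of $\Ecal$. What we say about $(\pi,f)$ also applies to $(\pi',f')$, where we use primes.

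Let $U\subset B$ be a dense Zariski open set of smooth points over which $\pi$ is smooth, and let $D\subset U$ be a small ball. The torus $T=H_1(X_b;\RR/\ZZ)$, $b\in D$, acts on $\pi^{-1}D$ by biholomorphic maps, simply transitively on each fiber. The map $f$ is translation by an analytic map $\tau:D\to T$. The main theorem of Amerik-Cantat \cite{AC} says that this \emph{Betti map} has maximal rank: $d\tau$ is invertible outside a proper analytic subset.

Let $x\in X_b$. The holomorphic map $\tau(b)^{-1}\circ f$ fixes $X_b$ pointwise. Its derivative at $x$ is $1+N_x$, where
\[
N_x=d\tau\circ d\pi:T_xX\to \Lie T=T_xX_b.
\]
So $N_x$ is complex-linear and $N_x^2=0$. We identify a character $\chi$ of $T$ with a real linear form on $\Lie T$, and write $\chi\circ\tau\circ\pi=e^{it_\chi}$. Then $dt_\chi(x)=\chi\circ N_x$.

A form $\beta$ on $\pi^{-1}D$ has a Fourier expansion $\sum\beta_\chi$, where $T$ acts on $\beta_\chi$ through $\chi$. Taking components commutes with $f^*$ and with $\partial\bar\partial$, and
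\begin{equation}\label{eq:shear}
(f^*\beta_\chi)(x)=e^{it_\chi(x)}(1+N_x)^*\beta_\chi(x).
\end{equation}
Let $\Sigma$ be the set of nontrivial $\chi$ such that $u_\chi\neq0$ for some $u\in\Ucal$. Since $u_\chi$ is analytic, these sets form a local system on $U$, contained in $V=R^1\pi_*\RR|_U$.

\begin{lemma}\label{lemma:span}
The set $\Sigma$ spans $V$.
\end{lemma}
\begin{proof}
Let $\beta$ be a Ricci-flat K\"ahler form. Then $(f^*-1)^3\beta$ is an exact linear combination of such forms, and so it equals $2i\partial\bar\partial u$ with $u\in\Ucal$. For a nontrivial $\chi\notin\Sigma$ this gives $(f^*-1)^3\beta_\chi=0$. By \eqref{eq:shear}, $\beta_\chi$ then vanishes on the dense set where $e^{it_\chi}\ne1$. Hence an element of $\Lie T$ that is annihilated by $\Sigma$ preserves $\beta$, and is a Killing field on $\pi^{-1}D$. On a simply connected analytic Riemann manifold a local Killing field extends globally \cite{N}. By Bochner's theorem the extension is parallel, and therefore zero.
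\end{proof}

Call $x\in\pi^{-1}U\cap\pi'^{-1}U'$ \emph{generic} if $(\pi,\pi')$ is a local isomorphism at $x$ and the following holds for both fibrations: $d\tau$ is invertible at $\pi(x)$, the element $\tau(\pi(x))$ generates a dense subgroup of $T$, and for every $\chi\in\Sigma$ there is a $u\in\Ucal$ with $u_\chi(x)\ne0$. Almost every point is generic. We call the $1$-forms $dt_\chi$ and $dt'_{\chi'}$, with $\chi\in\Sigma$ and $\chi'\in\Sigma'$, \emph{distinguished}. At a generic point they are nonzero, and by Lemma \ref{lemma:span} they span the cotangent space.

\subsection*{The Poisson algebra}
Let $\omega=\re(\lambda\sigma)$ with $|\lambda|=1$, and let $\Pcal$ be the space of analytic functions $u$ with $v_u\in\af$. This is a Lie algebra for the Poisson bracket, and by Proposition \ref{prop:curvature} it contains $\Ucal$. It is invariant under $f$, $f'$ and the group $\Phi$ generated by the flows of the $v_u$, $u\in\Pcal$. For $j\ge1$, let $\gr^j_x\subset\Sym^jT^*_xM$ be the space of $j$th order Taylor terms of those $u\in\Pcal$ that vanish at $x$ to order at least $j$. Together with the constants, these spaces span a Lie subalgebra of $\Sym T^*_xM$. We put
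\[
M_\omega=\{x\in M\mid \gr^1_x=T_x^*M\}\subset M^\circ.
\]

\begin{lemma}\label{lemma:powers}
If $x$ is generic and $\xi$ is distinguished, then $\xi(x)^j\in\gr^j_x$ for all $j\ge1$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be a linear form on complex $j$-jets at $x$ which annihilates $\Pcal$. Put $z_\chi=e^{it_\chi(x)}$ and $s_\chi=t_\chi-t_\chi(x)$. For $u\in\Ucal$ and $k\in\ZZ$ we have
\[
0=\varepsilon(u\circ f^k)=\sum_{l=0}^j\frac{(ik)^l}{l!}\sum_\chi z_\chi^k\,\varepsilon(u_\chi s_\chi^l),
\]
with absolutely convergent inner sums. The $z_\chi$ are pairwise distinct. So if we divide by $k^jz_\chi^k$ and take the mean over $k>0$, we find $\varepsilon(u_\chi s_\chi^j)=0$. Thus the $j$-jet of $u_\chi s_\chi^j$, which is $u_\chi(x)\,dt_\chi(x)^j$, is that of an element of $\Pcal\otimes\CC$.
\end{proof}

\begin{proposition}\label{prop:jets}
The open set $M_\omega$ is connected and of full measure, and $\Phi$ acts transitively on it. For all but countably many $\lambda$ we have $\gr^j_x=\Sym^jT^*_xM$ for all $x\in M_\omega$ and $j\ge1$.
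\end{proposition}
\begin{proof}
By Lemma \ref{lemma:powers}, $M_\omega$ contains every generic point. Being open and invariant under $f$ and $f'$, it also contains both fibers through such a point. Every fiber of $\pi$ meets every fiber of $\pi'$, so $M_\omega$ is connected. The $\Phi$-orbits in it are open, and hence there is only one.

\emph{Step 1: blocks.} Call a subspace $W\subset T^*_xM$ \emph{full} if $\Sym^2W\subset\gr^2_x$. If $W$ and $W'$ are full and not orthogonal, then $W+W'$ is full. Indeed, choose $a\in W$ and $a'\in W'$ with $\{a,a'\}=1$, and let $w\in W$, $w'\in W'$. The brackets
\[
\{a^2,a'^2\},\quad\{aw,a'^2\},\quad\{a^2,a'w'\},\quad\{wa',aw'\}
\]
show in turn that $aa'$, $wa'$, $aw'$ and $ww'$ lie in $\gr^2_x$. So the maximal full subspaces, which we call \emph{blocks}, are mutually orthogonal. At a generic point each distinguished covector lies in a block. The blocks therefore span $T^*_xM$, and so they are nondegenerate and their sum is direct. By transitivity this is true on all of $M_\omega$, and the blocks vary continuously.

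It suffices to show that there is only one block. For then $\gr^2_x$ is the full symplectic Lie algebra, which acts irreducibly on $\Sym^jT_x^*M$, and $\gr^j_x$ is a nonzero submodule.

\emph{Step 2: the blocks decompose $V$.} Let $\xi$ and $\eta$ be distinguished forms on a connected open set $O$. Suppose they lie in the same block at one generic point. By continuity they do so at all nearby generic points. Lying in the same block means that $\xi\eta$ is the $2$-jet of an element of $\Pcal$. The space of such $2$-jets has constant dimension $r$ on $M_\omega$. So the condition amounts to the vanishing of all the analytic expressions
\[
\xi\eta\wedge j^2u_1\wedge\dots\wedge j^2u_r,\qquad u_1,\dots,u_r\in\Pcal.
\]
It therefore holds at every generic point of $O$.

We thus obtain equivalence relations on the local systems $\Sigma$ and $\Sigma'$. At a generic point the classes of either relation correspond bijectively to the blocks. Here we use that a block is nondegenerate, so that it cannot be spanned by covectors from only one of the two Lagrangian fibrations. The sets of classes define finite coverings of $\pi^{-1}U$ and $\pi'^{-1}U'$, and by the above these are identified over the intersection. Since $(\pi,\pi')$ is finite, the complement of $\pi^{-1}U\cup\pi'^{-1}U'$ has complex codimension at least two. This union is then simply connected and the covering is trivial. So each class in $\Sigma$ is monodromy invariant, and the spans of the classes give a decomposition of local systems $V=\bigoplus V_i$. At a generic point $x$, the stalk of $V_i$ is the preimage of the $i$th block under $\chi\mapsto\chi\circ N_x$.

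\emph{Step 3: the choice of $\lambda$.} Fix a generic point $x$. The Poisson pairing of two covectors is a constant multiple of $\re(\lambda^{-1}\sigma^{-1}(\xi,\eta))$, where $\sigma^{-1}$ is the complex-bilinear form dual to $\sigma$. Exclude the countably many $\lambda$ for which this vanishes on a pair of distinguished covectors at $x$ with $\sigma^{-1}(\xi,\eta)\neq0$. Each block at $x$ is then the $\sigma^{-1}$-orthogonal complement of the others, and hence a complex subspace. As $N_x$ is complex-linear, the stalks of the $V_i$ at $b=\pi(x)$ are complex subspaces of $T_x^*X_b$.

A K\"ahler class on $X$ defines a nondegenerate flat section of $\wedge^2V$. Its component in $\wedge^2V_1$ is flat as well, and it is nonzero by positivity. But the flat sections of $\wedge^2V$ come from $H^2(X;\RR)$ by \cite[4.1.1]{D}, and the restriction $H^2(X;\RR)\to H^2(X_b;\RR)$ has rank one \cite{Mat}. Hence $V_1=V$.
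\end{proof}

A form $\omega$ to which the last assertion of Proposition \ref{prop:jets} applies, for some doubly fibered $(X,\sigma)$ in $\Ecal$, will be called \emph{admissible}. By Lemma \ref{lemma:dense}, every parallel $2$-form of a metric in $\Ecal$ is a limit of admissible forms.

\section{A density theorem}

\begin{theorem}\label{thm:main}
The analytic set $S$ has codimension at least two. Let $(\varphi_t)_{0\le t\le1}$ be a smooth isotopy of $M$ which starts at the identity, preserves $\mu$ and commutes with $G$. Then there is a sequence in $\Hcal$ which converges to $\varphi_1$, with all derivatives, uniformly on compact subsets of $M\ssm\bigcup_t\varphi_t^{-1}(S)$.
\end{theorem}

\begin{remark}
The last set is open and of full measure, and it equals $M^\circ$ when the isotopy preserves $S$. Conversely, every isotopy in $\overline\Hcal$ which starts at the identity preserves $\mu$ and commutes with $G$.
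\end{remark}

Let $\kf$ be the closure of $\af$ in the Fr\'echet Lie algebra of smooth vector fields on $M^\circ$. Its elements are divergence free and $G$-invariant. Let $A$ be the space of compactly supported smooth $1$-forms $\alpha$ on $M^\circ$ with $\int\alpha(v)\mu=0$ for all $v\in\af$. The first of our three lemmas is the smoothing argument of G\aa rding.

\begin{lemma}\label{lemma:dual}
A smooth vector field on $M^\circ$ lies in $\kf$ if and only if $A$ annihilates it.
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem it suffices to show that every compactly supported distributional $1$-form $\alpha$ which annihilates $\af$ is a weak limit of elements of $A$. Choose $v_1,\dots,v_r\in\af$ which span the tangent spaces along $\supp\alpha$, and put
\begin{equation}\label{eq:flows}
\phi_s=\exp(s_1v_1)\cdots\exp(s_rv_r),\qquad s\in\RR^r.
\end{equation}
For a bump function $\rho$ with small support near $0$, the form $\int\rho(s)\phi_s^*\alpha\,ds$ annihilates $\af$. It is smooth, because $s\mapsto\phi_s(x)$ is a submersion for $x$ near $\supp\alpha$. Now let $\rho$ tend to the Dirac measure.
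\end{proof}

\begin{lemma}\label{lemma:pairs}
Let $x,y\in M^\circ$. If every $v\in\af$ that vanishes at $x$ also vanishes at $y$, then $y\in Gx$.
\end{lemma}
\begin{proof}
The two isotropy algebras have codimension $4m$ and so are equal. Take $\phi_s$ as in \eqref{eq:flows}, with $v_1(x),\dots,v_{4m}(x)$ a basis. Then $\psi(\phi_sx)=\phi_sy$ defines the germ of an analytic diffeomorphism. Along its graph, the fields $(v,v)$ with $v\in\af$ span a space of dimension $4m$ which contains the tangent space of the graph. Hence $\psi_*v=v$ for all $v\in\af$.

Let $\omega$ be admissible. Then $\psi^*\omega$ is invariant under the $v_u$, $u\in\Pcal$. By Proposition \ref{prop:jets}, its value at a point of $M_\omega$ is invariant under the symplectic Lie algebra of $\omega$. So $\psi^*\omega$ is pointwise a multiple of $\omega$. Passing to the limit, we get the same for all parallel $2$-forms of any $g\in\Ecal$. The factor is then the same for all these forms, and it is constant because they are closed. As these forms determine $g$, the germ $\psi$ is a homothety for $g$.

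Since $(M,g)$ is analytic, complete and simply connected, $\psi$ extends to a homothety of $M$ \cite[Ch.\ VI, \S6]{KN}. By compactness the factor is $1$. The extension is analytic, hence independent of $g$, and it fixes every $P_g$ pointwise. These planes span $\Lambda_\RR$, so $\psi\in G$.
\end{proof}

Let $\omega$ be admissible. Then $\mu$ is a constant multiple of $\omega^{2m}$. Integration by parts shows that there is a constant $\kappa\ne0$ with
\begin{equation}\label{eq:parts}
\int\alpha(v_u)\,\mu=\kappa\int u\,\langle\omega^{-1},d\alpha\rangle\,\mu
\end{equation}
for all smooth functions $u$ and $1$-forms $\alpha$. The next lemma turns the analytic fields of $\af$ into fields with small support.

\begin{lemma}\label{lemma:local}
Let $\omega$ be admissible and $x\in M_\omega$. There exist a neighborhood $O$ of $x$ and open embeddings $\psi_1=\mathrm{id},\psi_2,\dots,\psi_n:O\to M_\omega$ with disjoint images such that for every $w\in C_c^\infty(O)$, some element of $\kf$ equals $v_w$ on $O$ and is supported in $\bigcup_j\psi_j(\supp w)$.
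\end{lemma}
\begin{proof}
For $y\in M_\omega$, let $\Pcal_y\subset\Pcal$ be the subalgebra defined by $du(y)=0$. It has codimension $4m$. Put
\[
Z=\{(y,z)\in M_\omega\times M_\omega\mid \Pcal_y=\Pcal_z\}.
\]
We claim that at $(y,z)\notin Z$ the fields $(v_u,v_u)$, $u\in\Pcal$, span the tangent space. The leading terms at $z$ of the elements of $\Pcal_y$ span a graded Lie subalgebra of $\Sym T^*_zM$ of finite codimension. So this subalgebra contains $\Sym^j$ for all large $j$. As $\Pcal_y\not\subset\Pcal_z$, it also contains a linear form $\xi\neq0$. Since $\{\xi,\Sym^j\}=\Sym^{j-1}$, it contains all linear forms, and the claim follows.

In particular $Z$ is closed. If $(x,z)\in Z$, then $\Pcal_x$ contains a function with a nondegenerate critical point at $z$. So $z$ is isolated in the common critical set of $\Pcal_x$. That set is compact and analytic, and thus only finitely many $z$ occur. As $Z$ is $\Phi$-invariant, it is a finite covering of $M_\omega$. Just as in the proof of Lemma \ref{lemma:pairs}, its sheets over a small ball $O\ni x$ are graphs of embeddings $\psi_j$ which preserve every $v_u$. Since $Z$ has codimension $4m$, its complement in $M_\omega\times M_\omega$ is connected.

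Let $p$ be the orthogonal projection of $L^2(M,\mu)$ onto the closure of $\Pcal$. It commutes with the unitary action of $\Phi$. So its distribution kernel is annihilated by the $(v_u,v_u)$, and is a constant $c_0$ on the complement of $Z$. It follows that $w\mapsto(pw-c_0\int w\mu)\circ\psi_j$ is a bounded operator on $L^2(O)$ which does not increase supports. Such an operator is multiplication by a function. This function is a constant $c_j$, since the operator commutes with the $v_u$. As $M_\omega$ has full measure, we find for $w\in C_c^\infty(O)$ that
\[
pw=c_0\int w\mu+\sum_{j=1}^nc_j\,w\circ\psi_j^{-1},
\]
where each term of the sum is extended by zero.

If $c_1=0$, then $\|pw\|^2=\langle pw,w\rangle=0$ for all such $w$ of integral zero. All of $\Pcal$ would then be constant on $O$, which is false. Finally, $pw$ is smooth and an $L^2$-limit of elements of $\Pcal$. By \eqref{eq:parts}, $A$ annihilates $v_{pw}$. So $c_1^{-1}v_{pw}$ lies in $\kf$ and is as required.
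\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $M^\circ$ contains a dense connected set $M_\omega$ and is therefore connected. A compact analytic set of codimension one carries a fundamental class modulo $2$ \cite{BH}, and so it would disconnect the simply connected manifold $M$. This proves the first assertion.

Let $A^G\subset A$ be the subspace of $G$-invariant forms. We claim that its elements are closed. Choose admissible forms $\omega=\re(\lambda\sigma)$ and $\omega_1=\re(\lambda_1\sigma)$ with $\lambda_1\neq\pm\lambda$, and a point $x\in M_\omega\cap M_{\omega_1}$. Let $F$ and $F_1$ be the finite sets $\{\psi_j(x)\}$ that Lemma \ref{lemma:local} gives for these two forms. By Lemma \ref{lemma:pairs}, some element of $\af$ vanishes at $x$ and at no point of $F_1\ssm Gx$. Let $\phi$ be its flow for a small positive time. Then $\phi$ fixes $Gx$ pointwise, $\phi(F_1)\cap F\subset Gx$, and $\omega'=\phi_*\omega_1$ is not proportional to $\omega$ at $x$. Since $\phi$ preserves $\kf$, the conclusion of Lemma \ref{lemma:local} holds for $\omega'$, with the finite set $\phi(F_1)$.

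Let $w$ and $w'$ be functions with very small support near $x$. Write $v=v_w$, and let $v'$ be the $\omega'$-Hamiltonian field of $w'$. The supports of the two elements of $\kf$ provided by Lemma \ref{lemma:local} meet only near $Gx$. Both elements are $G$-invariant, so their bracket is $\sum_{\gamma\in G}\gamma_*[v',v]$. For $\alpha\in A^G$ we obtain
\[
0=\int\alpha([v',v])\,\mu=-\int(L_{v'}\alpha)(v_w)\,\mu.
\]
As $w$ is arbitrary, \eqref{eq:parts} shows that $\langle\omega^{-1},L_{v'}d\alpha\rangle$ vanishes at $x$.

Consider the subspace $E=\{d\alpha(x)\mid\alpha\in A^G\}$ of $\wedge^2T^*_xM$. Taking for $w'$ the functions that are critical at $x$, we see that
\begin{equation}\label{eq:E}
\spf(\omega'_x)\,E\subset\ker\omega_x^{-1}.
\end{equation}
Lie derivatives along $\kf$ preserve $A^G$, so $E$ is invariant under both $\spf(\omega_x)$ and $\spf(\omega'_x)$. The only proper nonzero $\spf(\omega_x)$-submodules of $\wedge^2T^*_xM$ are $\RR\omega_x$ and $\ker\omega_x^{-1}$, and likewise for $\omega'_x$. These four subspaces are distinct, so $E$ is zero or everything. In the latter case the left side of \eqref{eq:E} would be $\ker\omega'^{-1}_x$, which is impossible. Hence $E=0$. The flows of $\af$ preserve $A^G$ and act transitively on $M^\circ$, and the claim follows.

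Extended by zero, an element of $A^G$ is thus an exact form on $M$, and so it annihilates every divergence free field on $M$. If such a field is $G$-invariant, then by averaging it is annihilated by all of $A$. By Lemma \ref{lemma:dual} it lies in $\kf$.

This applies to the fields $v_t$ that generate $\varphi_t$. Let $K$ be a compact set whose trajectories avoid $S$. Near these trajectories we can approximate $(v_t)$, in any $C^r$-norm, by a family in $\af$ that is piecewise constant in $t$. The time one map of that family lies in $\overline\Hcal$ and approximates $\varphi_1$ on $K$. A diagonal argument finishes the proof.
\end{proof}

\section{$K3$ surfaces and Riemann surfaces}

\subsection*{The $K3$ case}
Here $G$ is trivial, and we can remove the exceptional set.

\begin{theorem}\label{thm:k3}
If $M$ underlies a $K3$ surface, then $S$ is empty. The $C^\infty$-closure of $\Hcal$ is the group of all diffeomorphisms of $M$ that preserve $\mu$ and are isotopic to the identity.
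\end{theorem}
\begin{proof}
By Moser's theorem, such a diffeomorphism is the end point of a volume preserving isotopy. So by Theorem \ref{thm:main} we only need to prove that $S$ is empty. Suppose it is not. Among the nonempty compact semianalytic $\widehat\Hcal$-invariant subsets of $S$, choose one, $Y$, of least dimension $k\le2$. The points where $Y$ is not an analytic submanifold of dimension $k$ form an invariant compact semianalytic set of smaller dimension. So there are none.

All $K3$ surfaces are deformation equivalent, and so by Lemma \ref{lemma:reach} each of them occurs in $\Ecal$. The automorphism group of a very general surface of degree $(2,2,2)$ in $(\mathbb P^1)^3$ has no finite orbit \cite[Thm.\ A]{CD}. Hence $k>0$. We now replace $Y$ by one of its connected components.

Let $X$ in $\Ecal$ be doubly fibered, and replace $f$ and $f'$ by powers that preserve $Y$. The following analysis is in the spirit of \cite{C}. A smooth fiber of $\pi$ that contains a periodic point of $f$ is fixed pointwise by a power of $f$, and there are only countably many such fibers. So $\pi|Y$ has only countably many finite nonempty fibers, and its generic rank is therefore less than $k$. The same is true for $\pi'|Y$. Since $(\pi,\pi')$ is finite, it follows that $k=2$, that both ranks are $1$, and that the two kernels are generically distinct.

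With countably many exceptions, a fiber of $\pi|Y$ is then a finite union of circles, on each of which a power of $f$ acts with dense orbits. The ratio $(\sigma|Y)/(\bar\sigma|Y)$ is a function on the open set where $\sigma|Y\ne0$. It is invariant under $f$ and $f'$, and so it is constant along both families of circles. Hence it is locally constant. By analyticity, the real and imaginary parts of $\sigma|Y$ are linearly dependent over $\RR$.

By Lemma \ref{lemma:dense}, the last statement holds for every complex structure in $\Ecal$. So the restrictions to $Y$ of the parallel $2$-forms of $g_0$ span a space of dimension at most one. This means that $\sigma|Y=0$ for some member of the twistor family of $g_0$. In that member, $Y$ is a complex curve. Its class in $\Lambda_\QQ$ is then nonzero and is fixed up to sign by a subgroup of finite index in $\Orth(q)$. This is impossible.
\end{proof}

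\begin{corollary}
On a $K3$ surface, every Einstein metric with volume form $\mu$ that represents a point of $\Ccal$ is a $C^\infty$-limit of metrics obtained from $g_0$ by finitely many twistor rotations and changes of K\"ahler class.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:reach} the metric equals $\varphi^*g$, with $g\in\Ecal$ and $\varphi$ isotopic to the identity. As $\varphi$ preserves $\mu$, it lies in $\overline\Hcal$.
\end{proof}

\begin{question}
In general $S$ contains the fixed points of the nontrivial elements of $G$, and so it is nonempty for generalized Kummer manifolds. Does it ever contain anything else? If not, then Theorem \ref{thm:k3} holds as stated for the Hilbert schemes of points on a $K3$ surface.
\end{question}

\subsection*{The classical Teichm\"uller space}
Let $C$ be a closed Riemann surface. Denote by $\Hcal(C)$ the group of homeomorphisms of $C$ that are isotopic to the identity and are composites of Teichm\"uller maps $C=C_0\to C_1\to\dots\to C_n=C$. In genus two these commute with the hyperelliptic involution, which here plays the role of $G$.

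\begin{theorem}\label{thm:curves}
If $C$ has genus at least three, then $\Hcal(C)$ is dense, for the uniform topology, in the group of homeomorphisms isotopic to the identity.
\end{theorem}
\begin{proof}
Let $Q$ be the space of holomorphic quadratic differentials on $C$, and put $\nu_\eta=\bar\eta/|\eta|$ for $\eta\in Q\ssm\{0\}$. Fix $2<p<\infty$. We first show that the positive linear combinations of the $\nu_\eta$ are dense in the space of $L^p$ Beltrami differentials.

These combinations form a complex linear space. So let $\rho$ be an integrable quadratic differential with $\int\rho\nu_\eta=0$ for all $\eta$; we must show that $\rho=0$. Choose a measurable unit frame of $K_C^{2}$. Then $\rho$ becomes a function, and evaluation at $x$ becomes a linear form $e_x\in Q^*$. With $s(z)=\bar z/|z|$, we have
\[
\int_C\rho(x)\,s(e_x(\eta))\,dx=0\quad\text{for all }\eta\ne0.
\]
We take the Fourier transform in $\eta$. Away from the origin, the Fourier transform $\hat s$ of $s$ is a function whose absolute value is a nonzero multiple of $|\zeta|^{-2}$. The transform of $s\circ e_x$ is the direct image of $\hat s$ under $\zeta\mapsto\zeta e_x$. So the measure $\rho(x)\hat s(\zeta)\,dx\,d\zeta$ on $C\times\CC^\times$ has zero direct image under $(x,\zeta)\mapsto\zeta e_x$. This map is injective, because the bicanonical map is an embedding. Hence $\rho=0$.

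The operator $\bar\partial$, from $W^{1,p}$ vector fields to $L^p$ Beltrami differentials, is injective and has closed image of finite codimension. A dense linear subspace meets that image in a dense subspace. So every smooth vector field $w$ is a uniform limit of fields $v$ with $\bar\partial v=\sum_{j=1}^nc_j\nu_{\eta_j}$ and $c_j>0$.

Given such a $v$ and a small $t>0$, apply successively the Teichm\"uller maps with Beltrami coefficients $tc_j\nu_{\eta_j(t)}$. Here $\eta_j(t)$ is a holomorphic quadratic differential on the surface reached so far, chosen so that it tends to $\eta_j$ as $t\to0$. The normalized lifts to the disk of the partial composites tend to the identity in $W^{1,p}_{\mathrm{loc}}$. So by the composition formula, the Beltrami coefficient $\mu_t$ of the full composite $C\to C_t$ satisfies
\[
\|\mu_t\|_\infty=O(t),\qquad \mu_t/t\to\bar\partial v\ \text{ in measure}.
\]
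As $\bar\partial v$ is infinitesimally trivial, $C_t$ has Teichm\"uller distance $o(t)$ to $C$. Composing with the Teichm\"uller map back to $C$ thus preserves both properties and gives an element $\varphi_t\in\Hcal(C)$. By the variational formula for the Beltrami equation \cite[Ch.\ V]{A}, we have $\varphi_t=\mathrm{id}+tv+o(t)$, uniformly on $C$.

If $|v-w|\le\delta$, then Gronwall's inequality shows that for large $k$, the distance from $(\varphi_{1/k})^k$ to the time one flow of $w$ is at most $c_w\delta$, where $c_w$ depends only on $w$. So the closure of $\Hcal(C)$ contains the flows of all smooth vector fields. These generate a dense subgroup of the group of homeomorphisms isotopic to the identity.
\end{proof}

\end{document}
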